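\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\smin}{s_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}}

\title[A short proof of ultra-hard-edge universality]{A short proof of ultra-hard-edge universality under deterministic preconditioning}
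\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with iid symmetric subgaussian entries of variance one. H\"aggblom found the leading coefficient in the lower tail of $\smin(MA)$, uniformly over deterministic invertible $M$ and down to exponentially small thresholds. We give a short proof of his theorem. We couple the inverse of $MA$ to a rank-one matrix with a Gaussian factor. The same coupling, applied to one column of $A^{-1}$, gives the Laplace transform of $\smin(A)$ and so fixes the coefficient.

The only random-matrix inputs are three estimates of Rudelson and Vershynin and the Hanson--Wright inequality. No universality theorem for singular values is used. The proof also replaces the inverse-polynomial upper bound on the threshold by any sequence tending to zero.
\end{abstract}

\maketitle

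\section{Introduction and main results}

\subsection{The preconditioned lower tail}
A square random matrix that is very close to singular has an inverse that is very close to rank one. A deterministic multiplier then affects the least singular value through its action on a single random direction. We show that this picture, with a control of the error, already determines the exact coefficient of the lower tail.

Fix a real subgaussian random variable $\xi$ with
\begin{equation}\label{eq:entry}
\E\xi=0,\qquad \E\xi^2=1,\qquad \xi\overset d=-\xi .
\end{equation}
We call a matrix or vector \emph{iid} if its entries are independent copies of $\xi$. Let $A$ be an $n\times n$ iid matrix. For $B\in\R^{n\times m}$ with $\norm B_{\HS}=1$, and $U$ uniform on $S^{n-1}$, put
\[
\Theta_n(B)=\sqrt n\,\E\norm{B^\top U}_2 .
\]
Our aim is to prove the following result, which is \cite[Theorem~1.1]{H}.

\begin{theorem}[H\"aggblom]\label{thm:main}
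The law of $\xi$ determines constants $0<c_0<c_1$, $C_0>1$, $C<\infty$ and a sequence $r_n\to0$ with the following property. If $M$ is a deterministic invertible $n\times n$ matrix, $B=M^{-1}/\norm{M^{-1}}_{\HS}$, and $e^{-c_0n}\le\eps\le n^{-C_0}$, then
\begin{equation}\label{eq:main}
\left|\Prob\!\left(\smin(MA)\le\frac{\eps}{\norm{M^{-1}}_{\HS}}\right)-\eps\Theta_n(B)\right|
\le C\eps\left[r_n+\bigl(\eps n\norm B_{\op}^2\bigr)^{1/3}\right]+Ce^{-c_1n}.
\end{equation}
Moreover, the probability equals $(1+o(1))\eps\Theta_n(B)$, uniformly in $M$ and $\eps$.
\end{theorem}

We deduce it from a statement with a wider range of thresholds. Here and below, $\norm{A^{-1}B}_{\op}=\infty$ when $A$ is singular.

\begin{theorem}[All vanishing thresholds]\label{thm:inverse}
There is $c_0>0$, depending only on the law of $\xi$, such that for every sequence $\bar\eps_n\to0$,
\[
\Prob\bigl(\norm{A^{-1}B}_{\op}\ge\eps^{-1}\bigr)=(1+o(1))\,\eps\,\Theta_n(B),
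\]
uniformly over $e^{-c_0n}\le\eps\le\bar\eps_n$, $m\ge1$, and $B\in\R^{n\times m}$ with $\norm B_{\HS}=1$.
\end{theorem}

The condition $\bar\eps_n\to0$ cannot be dropped. For Gaussian entries and $B=e_1$, the probability is exactly $\Prob(|\xi|\le\eps)$, which is not linear in $\eps$.

\subsection{Related work}
The hard-edge law of $\smin(A)$ is due to Edelman \cite{Ed} for Gaussian entries and to Tao and Vu \cite{TV} in general. Rudelson and Vershynin \cite{RV08,RV09} bounded the lower tail up to a constant factor at exponentially small thresholds, and Letwin and Polavarapu \cite{LP} did the same for $MA$. Sah, Sahasrabudhe and Sawhney \cite{SSS} obtained the sharp coefficient for $M=I$, without assuming symmetry. For random signs and $M=I$, He and Cheng \cite{HC} and Gong \cite{Gong} proved the exact Spielman--Teng inequality. They estimate the slope of the tail at a reference scale by a surface integral, and then transfer it to other scales.

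The proof in \cite{H} imports three steps from inside \cite{SSS}: a regularity event, a spectral truncation, and a conditional Gaussian replacement. It also uses the final asymptotic of \cite{SSS}, which rests on \cite{TV,Ed}. It carries a random mark through these steps and then compares expectations weighted by a spectral intensity. None of this is needed below. The case $M=I$ is proved along the way.

Several ideas are borrowed. Averaging over signed permutations, and comparing vectors through their sorted coordinates, come from \cite[Section~3]{H}. The counting step in Lemma~\ref{lem:remainder} is the invertibility-via-distance argument of \cite{RV08}, with a threshold that depends on the normal vector as in \cite{LP}. The characteristic function bound in Lemma~\ref{lem:distance} follows \cite[Section~3]{RV09}. Sankar, Spielman and Teng \cite{SST} bounded the inverse of a Gaussian matrix by comparing it with one of its columns, and Proposition~\ref{prop:scalar} is an asymptotically exact version of that comparison. The Gaussian behavior of the normal vector is due to Nguyen and Vu \cite{NV}. Appendix~\ref{app:normal} proves the form we need by the projection method of \cite{TV,NV}, with a variance bound for the normalization as in \cite[Appendix~A]{H}.

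\subsection{Proof strategy}
Put $\sigma=\sqrt n\,\smin(A)$, and let $g$ be a standard Gaussian vector in $\R^n$ independent of $A$. The first step shows that, for every $B$,
\[
\norm{A^{-1}B}_{\op}\quad\text{and}\quad\norm{B^\top g}_2/\sigma
\]
have the same tail at height $1/\eps$, up to an error $o(\eps)$ and a small change of the height. This step needs only small-ball bounds with unspecified constants.

The second step finds the tail of $\sigma$ by taking $B=e_1$. The reciprocal of $\norm{A^{-1}e_1}_2$ is the distance $d$ from the first row of $A$ to the span of the others. Thus $d$ behaves like $\sigma/|g_1|$, and
\[
\E e^{-\sigma/\eps}=\E e^{-\sigma^2/(2\eps^2g_1^2)}\sim\E e^{-d^2/(2\eps^2)}\sim\eps .
\]
The first relation is a classical Gaussian integral. The last is a local limit theorem for one sum of independent variables. Inverting the Laplace transform gives $\Prob(\sigma\le\eps)\sim\eps$. Returning to general $B$ gives the coefficient $\E\norm{B^\top g}_2\sim\Theta_n(B)$.

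\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:inputs} lists the quoted estimates. Section~\ref{sec:normal} treats the normal vector and the distance $d$. Section~\ref{sec:coupling} carries out the first step, and Section~\ref{sec:proof} the second. Section~\ref{sec:scope} records the limits of the argument. Appendix~\ref{app:normal} contains the proof of Lemma~\ref{lem:profile}.

\subsection{Conventions}
The dimension $n$ is large, and constants depend only on the law of $\xi$ unless we say otherwise. The constants $C$ and $c'$ may change from line to line. Singular values are listed in increasing order, and singular vectors and minimizers are chosen measurably. A subscript on $\E$ or $\Prob$ names the only variable being averaged. We write $\Gn$ for the group of $n\times n$ signed permutation matrices and set
\[
\rho(x,y)=\min_{Q\in\Gn}\norm{x-Qy}_2,\qquad x,y\in\R^n .
\]
This is a pseudometric, and we use the same symbol in every dimension.

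\section{The quoted estimates}\label{sec:inputs}

\begin{proposition}[Rudelson--Vershynin]\label{prop:rv}
There is a constant $c\in(0,1)$ for which the following hold.
\begin{enumerate}
\item[(a)] If $W$ is an $N\times N'$ iid matrix and $k=N-N'+1\ge1$, then for $t\ge0$,
\[
\Prob\bigl(\smin(W)\le tk/\sqrt N\bigr)\le(Ct)^k+e^{-cN}.
\]
\item[(b)] With probability at least $1-e^{-cn}$, every unit vector $x$ with $\norm{Ax}_2\le c\sqrt n$ has at least $cn$ coordinates of magnitude at least $c/\sqrt n$.
\item[(c)] If $W$ is an $(n-1)\times n$ iid matrix, then with probability at least $1-e^{-cn}$ every unit vector $v\in\ker W$ satisfies
\[
\dist(\theta v,\Z^n)\ge c\min\{|\theta|,\sqrt n\}\qquad\text{for }|\theta|\le e^{cn}.
\]
\item[(d)] If $T\ne0$ is a deterministic matrix and $X$ is an iid vector, then for $t\ge0$,
\[
\Prob\bigl(\bigl|\norm{TX}_2-\norm T_{\HS}\bigr|>t\bigr)\le2\exp\bigl(-ct^2/\norm T_{\op}^2\bigr).
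\]
\end{enumerate}
\end{proposition}

\begin{proof}[Sources]
Part (a) is \cite[Theorem~1.1]{RV09}, since $\sqrt N-\sqrt{N'-1}\ge k/(2\sqrt N)$. Part (b) combines \cite[Lemmas~2.5 and~2.6]{RV09}. Part (c) is \cite[Theorem~4.3]{RV09} in codimension one, with the definition of the least common denominator written out. Part (d) is the form of the Hanson--Wright inequality in \cite[Theorem~2.1]{RV13}.
\end{proof}

\section{The normal vector and the distance}\label{sec:normal}

Let $W$ be an $(n-1)\times n$ iid matrix. Given $W$, choose $v$ uniformly from the unit sphere of $\ker W$. The coordinates of $v$ are exchangeable.

\begin{lemma}[Gaussian profile]\label{lem:profile}
If $g$ is a standard Gaussian vector independent of $v$, then
\[
\E v_1^4\le Cn^{-2}\qquad\text{and}\qquad\delta_n:=\E\rho(v,g/\sqrt n)\longrightarrow0 .
\]
\end{lemma}

This lemma involves no rare event. We prove it in Appendix~\ref{app:normal}.

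Let $X\in\R^n$ be an iid vector independent of $v$, and put
\[
d=|\ip vX|,\qquad L(t)=\E e^{-d^2/(2t^2)} .
\]

\begin{lemma}[Local estimates for the distance]\label{lem:distance}
There is a constant $0<b\le c/2$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\tau\ge0$ and $(v,\tau)$ is independent of $X$, then $\Prob(d\le\tau)\le C\E\tau+Ce^{-bn}$.
\item[(b)] If $t_n\ge e^{-bn}$ and $t_n\to0$, then $L(t_n)=(1+o(1))t_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(\theta)=\E_Xe^{i\theta\ip vX}$, and let $\bar\xi$ be the difference of two independent copies of $\xi$. The inequalities $|z|\le e^{-(1-|z|^2)/2}$ and $1-\cos2\pi x\ge8\dist(x,\Z)^2$, applied to each factor of $\varphi$, give
\[
|\varphi(\theta)|\le\exp\Bigl(-4\,\E_{\bar\xi}\dist\bigl(\theta\bar\xi v/(2\pi),\Z^n\bigr)^2\Bigr).
\]
With positive probability, $|\bar\xi|$ lies in a fixed compact subinterval of $(0,\infty)$. By Proposition~\ref{prop:rv}(c), for small $b$ there is therefore an event $\mathcal E$, determined by $v$ and of probability at least $1-e^{-2bn}$, on which
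\[
|\varphi(\theta)|\le e^{-2b\theta^2}+e^{-2bn}\qquad\text{for }|\theta|\le e^{2bn}.
\]
If $\gamma$ is a standard normal variable, then $\E_Xe^{-d^2/(2t^2)}=\E_\gamma\varphi(\gamma/t)$. For $t\ge e^{-bn}$, Chebyshev's inequality gives $\Prob(|\gamma/t|>e^{2bn})\le e^{-2bn}$. Hence on $\mathcal E$, for such $t$ and every $K\ge0$,
\begin{equation}\label{eq:fourier}
\left|\E_Xe^{-d^2/(2t^2)}-\frac t{\sqrt{2\pi}}\int_{-K}^K\varphi(\theta)e^{-t^2\theta^2/2}\,d\theta\right|
\le t\int_{|\theta|>K}e^{-2b\theta^2}\,d\theta+2e^{-2bn}.
\end{equation}
Off $\mathcal E$, the left side is at most one.

Taking $K=0$ gives $\Prob_X(d\le t)\le e^{1/2}\E_Xe^{-d^2/(2t^2)}\le Ct$ on $\mathcal E$. Part (a) follows with $t=\max\{\tau,e^{-bn}\}$.

For (b), Lemma~\ref{lem:profile} gives $\E\max_iv_i^4\le C/n$. Lindeberg's theorem, applied conditionally on $v$, then shows that $\E\varphi(\theta)\to e^{-\theta^2/2}$. Average \eqref{eq:fourier} over $v$, divide by $t=t_n$, and let $n\to\infty$ and then $K\to\infty$. This gives $L(t_n)/t_n\to(2\pi)^{-1/2}\int e^{-\theta^2/2}\,d\theta=1$.
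\end{proof}

\section{The rank-one coupling}\label{sec:coupling}

Recall that $\sigma=\sqrt n\,\smin(A)$ and that $g$ is a standard Gaussian vector independent of $A$. All errors in this section are measured by
\[
\omega(t)=\delta_nt+t^{3/2}+e^{-bn}.
\]
Note that $\omega(xt)\le\max\{1,x^{3/2}\}\,\omega(t)$ for $x>0$.

\begin{lemma}[Rank-one remainder]\label{lem:remainder}
There are a unit vector $w$ and a matrix $Q\in\Gn$, both functions of $(A,g)$, such that $D=A^{-1}-\sigma^{-1}w(Qg)^\top$ satisfies
\[
\Prob\bigl(\norm D_{\HS}>\sqrt n/t\bigr)\le C\omega(t),\qquad t>0 .
\]
Here $\norm D_{\HS}=\infty$ when $A$ is singular.
\end{lemma}

\begin{proof}
Let $s_1\le\dots\le s_n$ be the singular values of $A$, and let $w,u$ be unit singular vectors with $Aw=s_1u$. For invertible $A$,
\[
A^{-1}=\sigma^{-1}\sqrt n\,wu^\top+R,\qquad\norm R_{\HS}^2=\sum_{j\ge2}s_j^{-2}.
\]
Define $f(x)=\rho(x,\norm x_2\,g/\sqrt n)$. Then $f(\lambda x)=|\lambda|f(x)$ for real $\lambda$, and $f$ is $3$-Lipschitz when $\norm g_2\le2\sqrt n$. Choose $Q$ with $\norm{u-Qg/\sqrt n}_2=f(u)$. Then
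\begin{equation}\label{eq:split}
\norm D_{\HS}\le\sqrt n\,f(u)/\sigma+\norm R_{\HS}.
\end{equation}
By rescaling $t$, it suffices to show that $\Prob(\norm D_{\HS}>(K+1)\sqrt n/t)\le C\omega(t)$ for $t\le1$ and one constant $K\ge3$.

\step{The higher singular values}
By the min--max principle, $s_j$ is at least the least singular value of the first $n-j+1$ columns of $A$. Proposition~\ref{prop:rv}(a) gives $\Prob(s_j\le tj/\sqrt n)\le(Ct)^j+e^{-cn}$. So, outside an event of probability $Ct^2+ne^{-cn}$, the matrix $A$ is invertible and $s_j>tj/\sqrt n$ for all $j\ge2$. These inequalities imply $\norm R_{\HS}\le\sqrt n/t$.

Let $\Omega$ be the event that $A$ is invertible, $\norm R_{\HS}\le\sqrt n/t$, $\norm g_2\le2\sqrt n$, and the conclusion of Proposition~\ref{prop:rv}(b) holds. Then $\Prob(\Omega^c)\le C\omega(t)$. By \eqref{eq:split}, it remains to bound the probability of
\[
\Omega'=\Omega\cap\{f(u)/\sigma>K/t\}.
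\]

\step{Passing to one row of the inverse}
On $\Omega'$ we have $f(u)\le3$, so $\sigma\le1$ and $\norm{Aw}_2\le n^{-1/2}$. Hence $|w_i|\ge c/\sqrt n$ for at least $cn$ indices $i$. At most $cn/2$ of the rows $R_i$ of $R$ have norm greater than $\sqrt{2/c}/t$. The $i$th row of $A^{-1}$ is $a_i=\sigma^{-1}\sqrt n\,w_iu+R_i$. Thus at least $cn/2$ indices satisfy
\[
f(a_i)\ge c\,f(u)/\sigma-3\sqrt{2/c}/t\ge1/t,
\]
provided $K$ is large enough. Permuting the columns of $A$ permutes the $a_i$, so Markov's inequality gives
\[
\Prob(\Omega')\le\frac2c\,\Prob\bigl(A\text{ is invertible},\ f(a_1)\ge1/t\bigr).
\]
Let $X$ be the first column of $A$, and let $v$ be the normal to the other columns, chosen as in Section~\ref{sec:normal}. For invertible $A$ we have $a_1=v/\ip vX$, so $f(a_1)=f(v)/d$. The pair $(v,f(v))$ is independent of $X$, and $\E f(v)=\delta_n$. Lemma~\ref{lem:distance}(a) now gives
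\[
\Prob(\Omega')\le C\,\Prob\bigl(d\le tf(v)\bigr)\le C\delta_nt+Ce^{-bn}.\qedhere
\]
\end{proof}

For $B\in\R^{n\times m}$ with $\norm B_{\HS}=1$, define
\[
F_B(t)=\Prob\bigl(\norm{A^{-1}B}_{\op}\ge1/t\bigr),\qquad
G_B(t)=\Prob\bigl(\sigma\le t\norm{B^\top g}_2\bigr).
\]

\begin{proposition}[Comparison of tails]\label{prop:compare}
For all such $B$, all $t>0$, and all $0<\eta<1$,
\begin{equation}\label{eq:compare}
F_B\Bigl(\frac t{1+\eta}\Bigr)-C\omega(t/\eta)\le G_B(t)\le F_B\Bigl(\frac t{1-\eta}\Bigr)+C\omega(t/\eta).
\end{equation}
The same inequalities hold with $F_B$ and $G_B$ interchanged.
\end{proposition}

\begin{proof}
Let $P$ be uniform on $\Gn$ and independent of $(A,g)$, and put $\tilde g=PQg$. By \eqref{eq:entry}, $PA$ has the law of $A$. Given $(A,g)$, the matrix $PQ$ is uniform on $\Gn$. Hence $(A,\tilde g)$ has the law of $(A,Pg)$, which is the law of $(A,g)$. For invertible $A$,
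\[
(PA)^{-1}B=\sigma^{-1}w(B^\top\tilde g)^\top+DP^\top B,
\]
and therefore
\begin{equation}\label{eq:close}
\Bigl|\norm{(PA)^{-1}B}_{\op}-\norm{B^\top\tilde g}_2/\sigma\Bigr|\le\norm{DP^\top B}_{\HS}.
\end{equation}
Since $\E_P[P^\top BB^\top P]=I/n$, we have $\E_P\norm{DP^\top B}_{\HS}^2=\norm D_{\HS}^2/n$. By Chebyshev's inequality in $P$ and Lemma~\ref{lem:remainder}, for $s>0$,
\begin{align*}
\Prob\bigl(A\text{ is singular or }\norm{DP^\top B}_{\HS}>1/s\bigr)
&\le\E\min\bigl\{1,s^2\norm D_{\HS}^2/n\bigr\}\\
&=\int_1^\infty\Prob\Bigl(\norm D_{\HS}>\frac{\sqrt n}{sx}\Bigr)\frac{2\,dx}{x^3}
\le C\omega(s).
\end{align*}
Take $s=t/\eta$. The two variables in \eqref{eq:close} then differ by at most $\eta/t$, except with probability $C\omega(t/\eta)$. This proves all four inequalities.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $c_0=b/2$, and fix any sequence $\eps_n\to0$ with $\eps_n\ge e^{-c_0n}$. For each fixed $x>0$ we have $\omega(x\eps_n)=o(\eps_n)$, and Lemma~\ref{lem:distance}(b) applies to $t_n=x\eps_n$. Define
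\[
H_n(x)=\eps_n^{-1}\,\Prob(\sigma\le\eps_nx).
\]

\begin{proposition}[The unpreconditioned tail]\label{prop:scalar}
We have $H_n(x)\to x$, uniformly on bounded subsets of $[0,\infty)$.
\end{proposition}

\begin{proof}
Take $B=e_1$. For invertible $A$, the vector $A^{-1}e_1$ is orthogonal to the last $n-1$ rows and has inner product one with the first. Its norm is thus $1/d$, where $d$ is formed from the rows of $A$ as in Section~\ref{sec:normal}. Hence
\[
F_{e_1}(t)=\Prob(d\le t)+O(e^{-cn}),\qquad G_{e_1}(t)=\Prob(\sigma/|g_1|\le t).
\]
We use two identities, valid for any random variable $Z\ge0$ and any number $a\ge0$:
\[
\int_0^\infty\Prob(Z\le tx)\,xe^{-x^2/2}\,dx=\E e^{-Z^2/(2t^2)},\qquad
\E e^{-a^2/(2g_1^2)}=e^{-a}.
\]
The first is Fubini's theorem, and the second is the Laplace transform of the L\'evy distribution. Replace $t$ by $tx$ in \eqref{eq:compare} and integrate against $xe^{-x^2/2}\,dx$. Since $\sigma$ and $g_1$ are independent, the result is
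\[
L\Bigl(\frac t{1+\eta}\Bigr)-C\omega(t/\eta)\le\E e^{-\sigma/t}\le L\Bigl(\frac t{1-\eta}\Bigr)+C\omega(t/\eta).
\]
Set $t=\eps_n/\lambda$ with $\lambda>0$ fixed, and divide by $\eps_n$. Letting $n\to\infty$ and then $\eta\to0$, Lemma~\ref{lem:distance}(b) gives
\[
\int_{[0,\infty)}e^{-\lambda x}\,dH_n(x)=\eps_n^{-1}\,\E e^{-\lambda\sigma/\eps_n}\longrightarrow\frac1\lambda .
\]
The limit is the Laplace transform of Lebesgue measure on $[0,\infty)$. For measures on $[0,\infty)$, convergence of Laplace transforms at every $\lambda>0$ implies convergence of distribution functions at the continuity points of the limit \cite[Section~XIII.1, Theorem~2a]{Feller}. Thus $H_n(x)\to x$. The convergence is locally uniform because each $H_n$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Proposition~\ref{prop:rv}(a) gives $H_n(x)\le Cx+1$. Also $\E\norm{B^\top g}_2^2=1$. For fixed $x>0$ and $K\ge1$, splitting according to whether $\norm{B^\top g}_2\le K$ therefore gives
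\[
\Bigl|\E H_n\bigl(x\norm{B^\top g}_2\bigr)-x\E\norm{B^\top g}_2\Bigr|
\le\sup_{0\le y\le xK}|H_n(y)-y|+\frac{C(1+x)}K .
\]
The first expectation is $G_B(x\eps_n)/\eps_n$. By Proposition~\ref{prop:scalar}, it equals $x\E\norm{B^\top g}_2+o(1)$ uniformly in $m$ and $B$. Apply Proposition~\ref{prop:compare} with $F_B$ in the middle and $t=\eps_n$, and let $\eta\to0$ after $n\to\infty$. We obtain, uniformly in $m$ and $B$,
\[
F_B(\eps_n)/\eps_n=\E\norm{B^\top g}_2+o(1).
\]

Polar coordinates give $\E\norm{B^\top g}_2=\Theta_n(B)\,\E\norm g_2/\sqrt n$, and $\E\norm g_2/\sqrt n\to1$. If $\lambda_j$ are the eigenvalues of $BB^\top$, which sum to one, concavity of the square root gives
\[
1\ge\E\norm{B^\top g}_2=\E\Bigl(\sum_j\lambda_jg_j^2\Bigr)^{1/2}\ge\sum_j\lambda_j\E|g_j|=\sqrt{2/\pi}.
\]
Hence $F_B(\eps_n)=(1+o(1))\eps_n\Theta_n(B)$ uniformly in $m$ and $B$. The sequence $\eps_n$ was arbitrary, so the estimate is also uniform over $e^{-c_0n}\le\eps\le\bar\eps_n$.
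\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $B=M^{-1}/\norm{M^{-1}}_{\HS}$ we have $\norm{A^{-1}B}_{\op}^{-1}=\norm{M^{-1}}_{\HS}\,\smin(MA)$, so the probability in \eqref{eq:main} is $F_B(\eps)$. Theorem~\ref{thm:inverse} with $\bar\eps_n=n^{-2}$ gives the relative asymptotic. Take $C_0=2$, $c_1=2c_0$ and $C=1$. Let $r_n$ be the supremum of $|F_B(\eps)/\eps-\Theta_n(B)|$ over $M$ and $e^{-c_0n}\le\eps\le n^{-2}$, or zero if this range is empty. Then $r_n\to0$ because $\Theta_n\le1$, and \eqref{eq:main} holds with $\eps r_n$ alone on the right.
\end{proof}

\section{Scope of the argument}\label{sec:scope}

Symmetry of $\xi$ is used once, to say that $PA$ has the law of $A$ in Proposition~\ref{prop:compare}. As in \cite{H}, we obtain no rate for $r_n$.

Applying Theorem~\ref{thm:inverse} both to $\xi$ and to Gaussian entries shows that the ratio of the two lower tails tends to one at all thresholds between $e^{-c'n}$ and $o(1)$. This is the part of \cite[Conjecture~10.1]{H} that concerns square matrices, symmetric entries and vanishing thresholds. We make no claim about the rest of that conjecture.

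\appendix
\section{The Gaussian profile of the normal}\label{app:normal}

We begin with a moment form of delocalization, in the spirit of \cite[Theorem~1.4]{NV}. Its proof uses the negative second moment identity \cite[Lemma~A.4]{TVK}.

\begin{lemma}[Diagonal of the kernel projection]\label{lem:kernel}
Fix $k_0\ge1$. Let $W$ be an $(N-k_0)\times N$ iid matrix, and let $\Pi$ be the orthogonal projection onto $\ker W$. Then $\E\Pi_{11}^2\le C(k_0)N^{-2}$.
\end{lemma}

\begin{proof}
Since $\Pi_{11}\le1$, it suffices to prove
\begin{equation}\label{eq:kernel}
\Prob(N\Pi_{11}>64k)\le Ce^{-c'k},\qquad k_0\le k\le N/2 .
\end{equation}
The entry $\Pi_{11}$ is the maximum of $x_1^2$ over unit vectors $x\in\ker W$, so deleting rows can only increase it. We may therefore assume that $W$ has $N-k$ rows. Write $W=[X\ Y]$, where $X$ is the first column. Each of the next three statements fails with probability at most $Ce^{-c'k}$.

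First, $Y$ has full row rank and $T=Y^\top(YY^\top)^{-1}$ satisfies $\norm T_{\op}\le C\sqrt N/k$. This is Proposition~\ref{prop:rv}(a) for $Y^\top$, with $t$ a small constant.

Second, $\norm T_{\HS}^2\ge N/(16k)$. Indeed, the $j$th column of $T$ has norm $1/d_j$, where $d_j$ is the distance from the $j$th row of $Y$ to the span of its other rows. When those rows are linearly independent, their span has codimension $k$, and Proposition~\ref{prop:rv}(d) bounds the conditional probability of $d_j>2\sqrt k$ by $2e^{-ck}$. By Markov's inequality, the probability that $Y$ has full row rank and more than half of the $d_j$ exceed $2\sqrt k$ is at most $4e^{-ck}$. Otherwise, on full row rank, $\sum_jd_j^{-2}\ge(N-k)/(8k)\ge N/(16k)$.

Third, $\norm{TX}_2\ge\norm T_{\HS}/2$. This follows from Proposition~\ref{prop:rv}(d), conditionally on $Y$, because the first two statements give $\norm T_{\HS}^2/\norm T_{\op}^2\ge c'k$.

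If $(x_1,x')\in\ker W$ is a unit vector, then $x_1TX=-TYx'$, and $TY$ is an orthogonal projection. Thus $x_1^2\le\norm{TX}_2^{-2}\le64k/N$, which proves \eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The fourth-moment bound is Lemma~\ref{lem:kernel} with $k_0=1$, since $v_1^2\le\Pi_{11}$. For the second claim, fix $\ell\ge2$. Put $x=(v_1,\dots,v_\ell)$ and $y=x/\norm x_2$, with $y=e_1$ if $x=0$. Let $g'$ be an independent standard Gaussian vector in $\R^\ell$.

\step{The direction of a block}
Write $W=[W_1\ W_2]$, where $W_1$ has $\ell$ columns. With probability $1-o(1)$ the matrix $W_2$ is injective, by Proposition~\ref{prop:rv}(a). Then $x\ne0$, and $\ker W_2^\top$ has dimension $\ell-1$. Let the columns of $V$ be an orthonormal basis of this kernel, chosen as a function of $W_2$. The squared norms of the rows of $V$ are the diagonal entries of the projection onto $\ker W_2^\top$. By Lemma~\ref{lem:kernel}, their squares have expected sum at most $C(\ell)/n$. So the largest row norm of $V$ tends to zero in probability.

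Given $W_2$, the columns of $V^\top W_1$ are independent and centered, with identity covariance. By Lindeberg's theorem, $V^\top W_1$ converges in law to an $(\ell-1)\times\ell$ standard Gaussian matrix. Multiplying $Wv=0$ by $V^\top$ gives $V^\top W_1y=0$. The kernel line is a continuous function of a matrix of full row rank, and it is uniformly distributed in the Gaussian case. Hence, with $U'$ uniform on $S^{\ell-1}$ and independent of $g'$,
\[
\E\rho(\sqrt\ell\,y,g')^2\longrightarrow\alpha_\ell:=\E\rho(\sqrt\ell\,U',g')^2\qquad(n\to\infty).
\]

We have $\alpha_\ell=o(\ell)$ as $\ell\to\infty$. Indeed, by the law of large numbers, the empirical laws of the coordinates of $\sqrt\ell\,U'$ and of $g'$ converge to $N(0,1)$, weakly and in second moment. They therefore converge in the quadratic Wasserstein distance. Matching the coordinates in increasing order shows that $\rho(\sqrt\ell\,U',g')^2/\ell\to0$ in probability. This variable is at most $2+2\norm{g'}_2^2/\ell$, so its mean also tends to zero.

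\step{The length of a block}
The variables $nv_i^2$ are exchangeable and have sum $n$. They thus have mean one and nonpositive covariances, and
\[
\E\bigl(\sqrt n\,\norm x_2-\sqrt\ell\bigr)^2\le\ell^{-1}\Var\bigl(n\norm x_2^2\bigr)\le\Var(nv_1^2)\le C,
\]
where $C$ does not depend on $\ell$. The triangle inequality gives
\[
\limsup_{n\to\infty}\E\rho(\sqrt n\,x,g')^2\le2C+2\alpha_\ell .
\]

\step{Assembling the blocks}
Divide the $n$ coordinates into blocks of size $\ell$, leaving fewer than $\ell$ over, and use the best signed permutation inside each block. Each leftover coordinate contributes $\E(\sqrt n\,v_i-g_i)^2=2$. By exchangeability,
\[
n\delta_n^2\le\E\rho(\sqrt n\,v,g)^2\le\frac n\ell\,\E\rho(\sqrt n\,x,g')^2+2\ell .
\]
Thus $\limsup_n\delta_n^2\le(2C+2\alpha_\ell)/\ell$, and letting $\ell\to\infty$ completes the proof.
\end{proof}

\end{document}
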